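\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,slashed,geometry,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\ub}{\underline{u}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Jb}{\overline{J}}
\newcommand{\jx}{\langle x\rangle}
\title{Stability and scattering of large dispersive solutions of the three-dimensional massless Vlasov-Maxwell system}
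\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every regular dispersive solution of the massless Vlasov-Maxwell system in $3d$ is stable, whatever its size and total charge. The perturbed solutions obey energy and decay estimates with no logarithmic loss, and they scatter linearly. This covers small non-neutral plasmas, large nearly neutral plasmas and small densities in large electromagnetic fields. In the last case, a compactly supported density only has to avoid a closed subset of phase space of measure zero. For non-negative densities with no smallness or support assumption, we construct global weak solutions which disperse at the linear rate in integral norms.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider a collisionless plasma made of $K$ species of massless particles, with charges $e_k\neq0$. Set $\omega=v/|v|$. The densities $f=(f_k)_{1\le k\le K}$, which depend on $(t,x,v)\in\R_+\times\R^3\times(\R^3\setminus\{0\})$, and the electromagnetic field $F=(E,B)$ solve
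\begin{gather}
\partial_tf_k+\omega\cdot\nabla_xf_k+e_k(E+\omega\times B)\cdot\nabla_vf_k=0,\label{V}\\
\partial_tE=\nabla\times B-j,\qquad\partial_tB=-\nabla\times E,\qquad\nabla\cdot E=J^0,\qquad\nabla\cdot B=0,\label{M}
\end{gather}
where the current is
$$J=(J^0,j)=\sum_ke_kJ(f_k),\qquad J(g):=\int_{\R^3}(1,\omega)\,g\,dv .$$
An initial data set is a pair $(f^0,F^0)$ satisfying the last two equations of \eqref{M}. Except in Theorem \ref{weak}, the $f_k$ may change sign.

\subsection{Previous results on the massless system}

Our starting point is the theorem of Bigorgne \cite{B}, which to our knowledge is the strongest one available for \eqref{V}-\eqref{M}. It gives global existence and decay under the following assumptions: the data are small, the total charge is zero, $f^0$ vanishes for $|v|\le3$, and $N+3$ derivatives of $f^0$ are controlled, with $N\ge10$. The weighted energy of $F$ is bounded there by $\log^4(3+t)$, and all the pointwise estimates on $F$ lose logarithms. Linear scattering was later stated as an expectation in the introduction of \cite{Bmod}.

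Dimensions $4$ and higher are treated in \cite{B4}. That paper also exhibits smooth data, not vanishing for small velocities, which have no local classical solution. Conformal compactification was applied to the massless Yang-Mills-Vlasov system in \cite{CBN}. For Maxwell fields, that method requires the data to extend to $\mathbb S^3$, so that the total charge must vanish.

\subsection{Previous results on the massive system}

For massive particles, small data solutions are studied in \cite{GS,B3}, nearly neutral ones in \cite{GSc}, and large Maxwell fields in \cite{WY,Bmod}. Rein \cite{R1} proved that decaying solutions with compactly supported data are stable. Global weak solutions were built in \cite{DL,R2}, and global regularity for large data is the subject of the recent preprint \cite{OAI}. These results do not cover massless particles, which travel with the radiation and whose equation of motion is singular at $v=0$.

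\subsection{Statement of the main results}

We fix parameters
$$\tfrac12<s\le1,\qquad\delta:=s-\tfrac12,\qquad a\ge1+s,\qquad 2\le n\le N-2,$$
where $n$ and $N$ are integers. In particular $N=4$ is allowed. The weights $\tau_\pm=\langle t\pm|x|\rangle$ and $z=\langle x-t\omega\rangle$, the null components $(\alpha,\ab,\rho,\sigma)$ and the vector fields $Z$, $\Zh$ are described in Section \ref{sec2}.

Let $\chi$ be smooth, with $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,\infty[$. Let $\Fb$ be the field given by $E=\chi(|x|-t)\,x/(4\pi|x|^3)$ and $B=0$. For a $2$-form $G$ we set
$$\En[G](T)^2:=\sup_{t\le T}\int_{\R^3}\big(\tau_+^{2s}(|\alpha|^2+\rho^2+\sigma^2)+\tau_-^{2s}|\ab|^2\big)dx+\sup_{u\in\R}\int_{\{t-|x|=u,\ 0\le t\le T\}}\tau_+^{2s}|\alpha|^2 .$$
For $F=Q\Fb+G$ and $F^0=Q\Fb(0)+G^0$, with $Q\in\R$, we set
$$\En_N[F](T):=|Q|+\sum_{|\gamma|\le N}\En[\Lie_{Z^\gamma}G](T),\qquad\|F^0\|_N:=|Q|+\sum_{|\gamma|\le N}\big\|\jx^{s+|\gamma|}\partial_x^\gamma G^0\big\|_{L^2}.$$
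At most one value of $Q$ makes these norms finite. For a solution, it is the total charge.

Let $(\chi_{R,P})$, with $R\in2^{\mathbb N}$ and $P\in2^{\mathbb Z}$, be a smooth dyadic partition of unity, where $\chi_{R,P}$ is supported in $\{\jx\sim R,\ |v|\sim P\}$. For $\iota=(k,R,P)$ we call $f^0_\iota:=\chi_{R,P}f^0_k$ a \emph{piece} of $f^0$. With $D=(R\partial_x,P\partial_v)$, define
\begin{equation}\label{norm}
[g]_{N,n}:=R^aP^{\frac32}\Big(\sum_{|\beta|\le N}\|D^\beta g\|_{L^2_{x,v}}+(RP)^{\frac32}\sum_{|\beta|\le n}\|D^\beta g\|_{L^\infty_{x,v}}\Big),\qquad\|f^0\|_{N,n}:=\sum_\iota[f^0_\iota]_{N,n}.
\end{equation}
Taking $s$ close to $\frac12$ and $a=1+s$, this allows $f^0$ to decay as $\jx^{-3-\nu}|v|^{-3-\nu}$ for any $\nu>0$.

The characteristics of the species $k$ are the solutions of $\dot X=V/|V|$, $\dot V=e_k(E+\dot X\times B)$. For $c>0$, we denote by $\U_{k,c}(F)$ the closed set of the $(x,v)$ whose characteristic exists and satisfies $|V(t)|\ge c$ for all $t\ge0$.

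\begin{Def}
A global $C^1$ solution $(f,F)$ of \eqref{V}-\eqref{M} is \emph{dispersive of order $(N,n)$} if $\|f(0)\|_{N,n}+\En_N[F](\infty)<\infty$ and if, for some $c>0$, $f$ vanishes for $|v|<c$.
\end{Def}

\begin{Th}\label{main}
Let $(f^*,F^*)$ be dispersive of order $(N+1,n+1)$, and let $c>0$ be any number such that $f^*$ vanishes for $|v|<c$. There exist $\epsilon_0>0$ and $C>0$ with the following property. Let $(f^0,F^0)$ be an initial data set such that
$$\epsilon:=\|f^0-f^*(0)\|_{N,n}+\|F^0-F^*(0)\|_N\le\epsilon_0,\qquad\operatorname{supp}f^0_k\subset\U_{k,c}(F^*)\quad(1\le k\le K).$$
Then $(f^0,F^0)$ launches a global solution $(f,F)$, dispersive of order $(N,n)$, which satisfies the following.
\begin{itemize}
\item Energy bound for the field: $\En_N[F-F^*](\infty)\le C\epsilon$.
\item Pointwise decay of the field: if $|\gamma|\le N-2$ and $Q$, $Q^*$ are the charges of $F$, $F^*$, the null components of $\Lie_{Z^\gamma}\big(F-F^*-(Q-Q^*)\Fb\big)$ satisfy
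$$|\alpha|\le\frac{C\epsilon}{\tau_+^{s+\frac32}},\qquad|\rho|+|\sigma|\le\frac{C\epsilon}{\tau_+^{s+1}\tau_-^{\frac12}},\qquad|\ab|\le\frac{C\epsilon}{\tau_+\tau_-^{s+\frac12}}.$$
\item Small velocities: $f$ vanishes for $|v|<c/2$.
\item Bounds for the densities: for all $(t,x)$ and all $k$,
$$\sum_{|\beta|\le N}\big\|z^{a-\frac32}\Zh^\beta f_k(t)\big\|_{L^1_{x,v}}+\tau_+^2\sum_{|\beta|\le n}\int_{\R^3}z^{a-\frac12}|\Zh^\beta f_k|\,dv\le C\|f^0\|_{N,n}.$$
\item Linear scattering: as $t\to\infty$, $f_k(t,x+t\omega,v)$ converges in $L^1_{x,v}\cap L^\infty_{x,v}$, and $|x|\,\ab(F)$ converges along every outgoing radial null ray.
\end{itemize}
The solution is unique among the $C^1$ solutions such that, for each $T<\infty$, $\En_3[F](T)$ is finite and the velocity support stays away from $0$ on $[0,T]$.
\end{Th}

The next result shows that the support condition excludes very few particles.

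\begin{Pro}\label{null}
If $\En_3[F](\infty)<\infty$, then $\bigcup_{c>0}\U_{k,c}(F)$ is open and its complement has Lebesgue measure zero. Each of its compact subsets is contained in some $\U_{k,c}(F)$.
\end{Pro}

\begin{Cor}
The conclusions of Theorem \ref{main} hold in the three situations below.
\begin{enumerate}
\item Small data of arbitrary total charge, with $f^0$ supported in $\{|v|\ge c\}$.
\item Large fields: $F^0$ is close to the data of any vacuum solution $F^*$ with $\|F^*(0)\|_{N+1}<\infty$, and each $f^0_k$ is small and supported in a fixed compact set avoiding a closed null set determined by $F^*$ and $e_k$.
\item Large nearly neutral plasmas: $F^0$ is small and $f^0$ is close to any $g$ with $\|g\|_{N+1,n+1}<\infty$ and $\sum_ke_kg_k=0$, where $f^0$ and $g$ are supported in $\{|v|\ge c\}$.
\end{enumerate}
\end{Cor}

\begin{proof}
Take respectively $(f^*,F^*)=(0,0)$, $(0,F^*)$ and $(g(x-t\omega,v),0)$. We have $\U_{k,c}(0)=\{|v|\ge c\}$. In the second case, $\En_{N+1}[F^*](\infty)<\infty$ by Proposition \ref{maxen}, and we use Proposition \ref{null}.
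\end{proof}

\begin{Rq}
The first case contains \cite[Theorem 1.1]{B}. Take $s=1$, $a=\frac72$, $n=N-3$ and $c=3$. Rescale each piece to unit size and use $W^{3,1}(\R^6)\subset L^2$ and $W^{6,1}(\R^6)\subset L^\infty$. This shows that the smallness assumption of \cite{B} implies $\|f^0\|_{N,n}+\|F^0\|_N^2\lesssim\epsilon$, with $Q=0$. Since $z\gtrsim\tau_-$ and $z$ dominates the weights used in \cite{B}, we recover all the estimates of that theorem without their logarithms. We also gain one power of $z$ in the $L^1$ bound and two derivatives in the decay of the velocity averages.
\end{Rq}

\begin{Rq}
The support condition is necessary up to the value of $c$. If a solution has velocities $|v|\ge c$ and its field is close enough to $F^*$, then Lemma \ref{char} gives $\operatorname{supp}f_k^0\subset\U_{k,c/2}(F^*)$. Nor can one hope for solutions which are $C^1$ across $v=0$. Indeed, \eqref{V} would then force $\nabla_xf_k+e_kB\times\nabla_vf_k=0$ at $v=0$, which fails for some arbitrarily small smooth data.
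\end{Rq}

Dispersion persists when the smallness and support assumptions are both removed, provided that we consider solutions in the sense of distributions on $\R_+\times\R^3\times\R^3$.

\begin{Th}\label{weak}
Let $(f^0,F^0)$ be an initial data set such that $0\le f^0_k\in L^\infty$, $\jx^2\langle v\rangle f^0_k\in L^1$ and $\jx(F^0-Q\Fb(0))\in L^2$ for some $Q$. Then there is a global weak solution with these data, with $0\le f_k\le\|f^0_k\|_{L^\infty}$, and a constant $C$ such that, for almost every $t\ge0$,
$$\int\big(\tau_+^2(|\alpha|^2+\rho^2+\sigma^2)+\tau_-^2|\ab|^2\big)dx+\sum_k\iint|v|z^2f_k\,dv\,dx+\sum_k\Big\|\tau_+^{\frac12}\tau_-\int f_k\,dv\Big\|_{L^{4/3}_x}\le C .$$
Here the null components are those of $F-Q\Fb$.
\end{Th}

The resulting rate $t^{-1/2}$ in $L^{4/3}_x$ is that of free transport. We do not know whether these weak solutions are unique or decay pointwise, and we do not treat fields with $s\le\frac12$.

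\subsection{Strategy of the proof and main difficulties}

We use the commutators of \cite{CK,FJS} and the null structure identified in \cite{B}. The subtraction of $\Fb$ and the fractional Morawetz multiplier come from \cite{LS}; see \cite{B3} for the treatment of the charge in the massive case.

The main change with respect to \cite{B} is that each piece $f^0_\iota$ is transported separately. It stays in the region $\{z\lesssim R,\ |v|\sim P\}$. At a given $(t,x)$, its velocities then fill a volume of order at most $P^3R^2\tau_+^{-2}$. This replaces the Klainerman-Sobolev inequalities for velocity averages, and it applies to derivatives of top order. It also bounds the Lorentz force by one weight $w$ which is integrable along every characteristic, so that Alinhac's ghost weight \cite{A} handles fields of any size.

The logarithms disappear because the worst source term of the Maxwell equations is paired with the flux of $\alpha$ through the cones $|t-|x||\lesssim R$, rather than with its energy at fixed time. The coupling between the two equations then takes the form of a Gr\"onwall inequality with an integrable kernel, and the reference solution need not be small.

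\subsection{Structure of the paper}

Section \ref{sec2} fixes the notations. The estimates for the Maxwell equations, the Lorentz force and the Vlasov equation are given in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Theorem \ref{main} is proved in Section \ref{sec6} and Theorem \ref{weak} in Section \ref{sec7}. The appendices deal with the characteristics, including Proposition \ref{null}, with the initial norms and with $\Fb$.

\section{Notations and preliminaries}\label{sec2}

\subsection{Basic notations}

We write $r=|x|$, $\vartheta=x/r$, $u=t-r$, $\ub=t+r$, $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$ and $\theta=|\omega-\vartheta|$. The part of a vector $Y$ orthogonal to $\vartheta$ is $Y_\perp$. The cones $\{u=\mathrm{const}\}$ carry the measure $r^2dt\,d\vartheta$. Since $|x-t\omega|^2=u^2+tr\theta^2$, we have
\begin{equation}\label{z}
z\sim\tau_-+\tau_+\theta .
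\end{equation}
Along any curve with $\dot X=\omega$, $\ub$ is non-decreasing and $\dot u=1-\omega\cdot\vartheta=\theta^2/2$. Hence
\begin{equation}\label{curve}
\tau_+\sim\langle X(0)\rangle+t,\qquad\int\theta^2\tau_-^{-1-\delta}dt\lesssim1 .
\end{equation}

Suprema in norms are essential suprema. The linear estimates of Sections \ref{sec3} and \ref{sec5} are written for smooth functions. They extend to the stated regularity by the usual mollification of data and coefficients. Indeed, the Maxwell equations have finite speed of propagation, and on bounded time intervals a piece has compact support in $\{v\ne0\}$.

\subsection{Null decomposition and commutation}

We identify $G=(E,B)$ with the associated $2$-form. Up to signs, its null components in the sense of \cite{CK} are
$$\alpha=E_\perp+\vartheta\times B,\qquad\ab=E_\perp-\vartheta\times B,\qquad\rho=E\cdot\vartheta,\qquad\sigma=B\cdot\vartheta .$$
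The letter $Z$ stands for any of $\partial_t$, $\partial_i$, $\Omega_{ij}=x^i\partial_j-x^j\partial_i$, $\Omega_{0i}=t\partial_i+x^i\partial_t$ and $S=t\partial_t+r\partial_r$. The corresponding $\Zh$ are
$$\partial_t,\qquad\partial_i,\qquad\Omega_{ij}+v^i\partial_{v^j}-v^j\partial_{v^i},\qquad\widehat\Omega_{0i}=\Omega_{0i}+|v|\partial_{v^i},\qquad S.$$
Lie derivatives are denoted by $\Lie$. For the species under consideration we set
$$G(\omega,\nabla_vg):=(E+\omega\times B)\cdot\nabla_vg,\qquad T_Fg:=\partial_tg+\omega\cdot\nabla_xg+e_kF(\omega,\nabla_vg).$$
The vector field $T_F$ is divergence free. We use two standard lemmas. The first follows by iterating \cite[Lemma 2.8]{B} and commuting with $|v|T_F$. The second gathers \cite[Lemmas 2.7, 3.8 and 3.9]{B}; see also \cite{CK}.

\begin{Lem}\label{com}
If $T_Fg=H(\omega,\nabla_vh)$, then $T_F\Zh^\beta g$ is a linear combination of terms
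$$\Lie_{Z^\gamma}F(\omega,\nabla_v\Zh^\kappa g)\quad\text{with }|\kappa|<|\beta|,\qquad\text{and}\qquad\Lie_{Z^\gamma}H(\omega,\nabla_v\Zh^\kappa h),$$
where $|\gamma|+|\kappa|\le|\beta|$. If $G$ solves \eqref{M} with current $J$, then $\Lie_{Z^\gamma}G$ solves \eqref{M} with a linear combination of the $\Lie_{Z^\kappa}J$, $|\kappa|\le|\gamma|$, as current. Moreover, $\Lie_{Z^\gamma}J(g)$ is a linear combination of the $J(\Zh^\kappa g)$, $|\kappa|\le|\gamma|$.
\end{Lem}

\begin{Lem}\label{der}
For any function $\phi$, $\tau_-|\partial_{t,x}\phi|\lesssim\sum_Z|Z\phi|$. For any $2$-form $G$ and any null component $\zeta$, we have $\Lie_{\Omega_{ij}}\zeta(G)=\zeta(\Lie_{\Omega_{ij}}G)$ and
$$\tau_-|\nabla_{\underline L}\zeta(G)|+\tau_+|\nabla_L\zeta(G)|+r|\slashed\nabla\zeta(G)|\lesssim\sum_{|\gamma|\le1}|\zeta(\Lie_{Z^\gamma}G)| .$$
\end{Lem}

The field $\Fb$ solves \eqref{M} with current $\Jb=\chi'(r-t)(4\pi r^2)^{-1}(1,\vartheta)$. The next lemma is proved in Appendix \ref{appC}.

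\begin{Lem}\label{charge}
The form $\Lie_{Z^\gamma}\Fb$ is supported in $\{u\le-1\}$ and satisfies $|\alpha|\lesssim\tau_-\tau_+^{-3}$ and $|\rho|+|\sigma|+|\ab|\lesssim\tau_+^{-2}$. The current $\Lie_{Z^\gamma}\Jb=(J^0,j)$ is supported in $\{-2\le u\le-1\}$ and satisfies
$$|J^0|+|j|+\tau_+|j_\perp|+\tau_+^2|J^0-j\cdot\vartheta|\lesssim\tau_+^{-2}.$$
\end{Lem}

\subsection{The support of a piece}

Given a large constant $C_0$, we introduce
\begin{gather*}
\D=\D_{R,P}:=\Big\{z\le C_0R,\quad C_0^{-1}\le\frac{\tau_+}{R+t}\le C_0,\quad C_0^{-1}\le\frac{|v|}P\le C_0\Big\},\\
\lambda_R(t):=\frac{R^\delta}{(R+t)^{1+\delta}},\qquad w:=\lambda_R(t)+\theta^2\tau_-^{-1-\delta}.
\end{gather*}
Note that $\int_0^\infty\lambda_R=1/\delta$. By \eqref{z}, we have $\tau_-\lesssim R$ and $\theta\lesssim R/\tau_+$ on $\D$. The sections of $\D$ therefore satisfy
\begin{equation}\label{vol}
|\{v:(t,x,v)\in\D\}|\lesssim P^3R^2\tau_+^{-2}\,\mathbf 1_{\tau_-\lesssim R},\qquad|\{(x,v):(t,x,v)\in\D\}|\lesssim(RP)^3 .
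\end{equation}
The following lemma is proved in Appendix \ref{appA}.

\begin{Lem}\label{char}
Let $\Lambda,c>0$. There exist $C_0$ and $\eta>0$ with the following properties.
\begin{enumerate}
\item Suppose $\En_3[F](T)\le\Lambda$, where $T\le\infty$. A characteristic which starts in $\operatorname{supp}\chi_{R,P}$ and satisfies $|V|\ge c/2$ up to time $T$ stays in $\D_{R,P}$ up to time $T$.
\item Suppose that $\En_3[F](\infty)$ and $\En_3[F'](\infty)$ are at most $\Lambda$ and that $\En_3[F-F'](\infty)\le\eta$. Then the $\eta$-neighborhood of $\U_{k,c}(F)$ is contained in $\U_{k,c/2}(F')$.
\end{enumerate}
\end{Lem}

\section{Energy and pointwise decay estimates}\label{sec3}

\subsection{Energy estimates}

Let $b(y)=1+|y|^{2s}$ and $A_\pm=b(\ub)\pm b(u)$. Let $G$ solve \eqref{M} with current $J$. Put $\mathsf e=\frac12(|E|^2+|B|^2)$, $\mathsf m=E\times B$ and $\mathsf T=\mathsf e\,\mathrm{Id}-E\otimes E-B\otimes B$, so that
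$$\partial_t\mathsf e+\nabla\cdot\mathsf m=-j\cdot E,\qquad\partial_t\mathsf m+\nabla\cdot\mathsf T=-J^0E-j\times B .$$
We have $\partial_tA_\pm=\partial_rA_\mp$ and $\mathsf T(\vartheta,\vartheta)=\mathsf e-\rho^2-\sigma^2$, and the trace of $\mathsf T$ is $\mathsf e$. It follows that
\begin{equation}\label{id}
\partial_t(A_+\mathsf e-A_-\mathsf m\cdot\vartheta)+\nabla\cdot(A_+\mathsf m-A_-\mathsf T\vartheta)+\Big(\frac{A_-}r-b'(\ub)-b'(u)\Big)(\rho^2+\sigma^2)=\So(G,J),
\end{equation}
where
\begin{align}
\So(G,J)&:=-A_+\,j\cdot E+A_-\vartheta\cdot(J^0E+j\times B)\notag\\
&\phantom{:}=b(\ub)\big((J^0-j\cdot\vartheta)\rho-j_\perp\cdot\alpha\big)-b(u)\big((J^0+j\cdot\vartheta)\rho+j_\perp\cdot\ab\big).\label{source}
\end{align}
The density in \eqref{id} equals $\frac12\big(A_+(\rho^2+\sigma^2)+b(\ub)|\alpha|^2+b(u)|\ab|^2\big)$. The flux through an outgoing cone equals $b(\ub)|\alpha|^2+b(u)(\rho^2+\sigma^2)$.

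The third term of \eqref{id} is non-negative, and it vanishes if $s=1$. Indeed, $b'$ is odd and concave on $\R_+$, so that
$$A_-=\int_{|u|}^{\ub}b'\ge\tfrac12(\ub-|u|)\big(b'(\ub)+b'(|u|)\big)\ge r\big(b'(\ub)+b'(u)\big).$$
For $u<0$, the last step uses $|u|\,b'(\ub)\le\ub\,b'(|u|)$.

\begin{Pro}\label{maxen}
Let $G$ solve \eqref{M} with current $\sum_\iota J_\iota$. Assume that each $J_\iota=(J^0,j)$ is supported in $\{\tau_-\lesssim R,\ \tau_+\sim R+t\}$ for some $R=R_\iota\ge1$, and that
$$|J^0|+|j|+\frac{\tau_+}R|j_\perp|+\frac{\tau_+^2}{R^2}|J^0-j\cdot\vartheta|\le m_\iota,\qquad\|m_\iota(t)\|_{L^2_x}\le\frac{\mu_\iota(t)}{R^s(R+t)} .$$
Then
$$\En[G](T)\lesssim\|\jx^sG(0)\|_{L^2}+\sum_\iota\Big(\int_0^T\lambda_{R_\iota}\mu_\iota^2\,dt\Big)^{\frac12}.$$
The assumption holds for $\Lie_{Z^\gamma}\Jb$, with $R=1$ and $\mu\lesssim1$. It also holds for $J(g)$ when $g$ is supported in $\D_{R,P}$, with $\mu\lesssim R^{1+s}P^{\frac32}\|g(t)\|_{L^2_{x,v}}$.
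\end{Pro}

\begin{proof}
Write $\En=\En[G](T)$. Integrating \eqref{id} over slabs, and over their parts lying outside the outgoing cones, gives
$$\En^2\lesssim\|\jx^sG(0)\|_{L^2}^2+\sum_\iota\int_0^T\!\!\int|\So(G,J_\iota)|\,dx\,dt .$$
We may assume $\En<\infty$ by working first inside a backward light cone, through which the flux has the good sign. Since $\tau_-\lesssim R\lesssim\tau_+$ and $s\le1$, \eqref{source} yields
$$|\So(G,J_\iota)|\lesssim m_\iota R\,\tau_+^{2s-1}|\alpha|+m_\iota R^{2s}\tau_+^{-s}\big(\tau_+^s|\rho|+\tau_-^s|\ab|\big).$$
Foliating by outgoing cones, we have
\begin{equation}\label{flux}
\int_0^T\!\!\int_{\tau_-\lesssim R}\tau_+^{2s}|\alpha|^2dx\,dt\lesssim R\,\En^2 .
\end{equation}
We apply the Cauchy-Schwarz inequality in $(t,x)$ to the first term and in $x$ to the second. This gives
$$\int_0^T\!\!\int|\So(G,J_\iota)|\lesssim\En\Big(\int_0^T\frac{R^{3-2s}\mu_\iota^2}{(R+t)^{4-2s}}dt\Big)^{\frac12}+\En\int_0^T\frac{R^s\mu_\iota}{(R+t)^{1+s}}dt\lesssim\En\Big(\int_0^T\lambda_R\mu_\iota^2dt\Big)^{\frac12},$$
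which proves the estimate. The statement on $\Jb$ follows from Lemma \ref{charge}. For $J(g)$, we have $|\omega_\perp|\le\theta$ and $1-\omega\cdot\vartheta=\theta^2/2$, with $\theta\lesssim R/\tau_+$. We can thus take $m=C\int|g|dv$ and use \eqref{vol}.
\end{proof}

\subsection{Decay estimates}

\begin{Pro}\label{decay}
For any $2$-form $G$, we have at the point $(t,x)$
$$\tau_+^{2+\delta}|\alpha|+\tau_+^{\frac32+\delta}\tau_-^{\frac12}(|\rho|+|\sigma|)+\tau_+\tau_-^{1+\delta}|\ab|\lesssim\sum_{|\gamma|\le2}\En[\Lie_{Z^\gamma}G](t).$$
\end{Pro}

\begin{proof}
If $t\le8$ or $|u|\ge t/4$, then $\tau_-\sim\tau_+$ on the ball of center $x$ and radius $\tau_+/100$. The rescaled embedding $H^2\subset L^\infty$ and Lemma \ref{der} then bound $\tau_+^{3/2+s}|G|$, which is enough.

Otherwise $r\sim t$. We use the Sobolev inequality on $I_y\times\mathbb S^2$, where $I$ is an interval and $\Omega$ denotes the rotations:
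$$\sup|\phi|^2\lesssim\frac1{|I|}\int_I\int_{\mathbb S^2}\Big(\sum_{|\beta|\le2}|\Lie_{\Omega^\beta}\phi|^2+|I|^2\sum_{|\beta|\le1}|\nabla_y\Lie_{\Omega^\beta}\phi|^2\Big).$$
For $\rho$, $\sigma$ and $\ab$, we apply it at fixed time, with $y$ the radius and $I=[r-\tau_-/10,r+\tau_-/10]$. For $\alpha$, we apply it on the outgoing cone through $(t,x)$, with $y$ the time, $I=[t/2,t]$ and $\nabla_y=\nabla_L$. By Lemma \ref{der}, the integrand is bounded by $\sum_{|\gamma|\le2}|\zeta(\Lie_{Z^\gamma}G)|^2$, where $\zeta$ is the component under study. Restoring the weights and the factor $r^2$ of the measure gives the result.
\end{proof}

\section{The null structure of the non-linearity}\label{sec4}

For a $2$-form $G$, let $\Phi=E+\omega\times B$ and
$$\Nl[G]:=\tau_+|\alpha|+z(|\rho|+|\sigma|)+z\theta|\ab| .$$
The first estimate below is a form of \cite[Lemma 4.1]{B}.

\begin{Lem}\label{force}
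We have
$$|v|\,|G(\omega,\nabla_vg)|\lesssim\Nl[G]\sum_{\Zh}|\Zh g|,\qquad\tau_+|\Phi-(\Phi\cdot\omega)\omega|\lesssim\Nl[G],\qquad|\Phi|\lesssim|\alpha|+|\rho|+|\sigma|+\theta|\ab| .$$
\end{Lem}

\begin{proof}
Note that $2\vartheta\times B=\alpha-\ab$ and
$$\Phi\cdot\vartheta=\rho+((\omega-\vartheta)\times B)\cdot\vartheta,\qquad\Phi_\perp=\alpha-\tfrac12\theta^2\,\vartheta\times B+\sigma\,\omega_\perp\times\vartheta .$$
Hence $|\Phi\cdot\vartheta|\lesssim|\rho|+\theta(|\alpha|+|\ab|)$ and $|\Phi_\perp|\lesssim|\alpha|+\theta|\sigma|+\theta^2|\ab|$. This gives the third estimate and, by \eqref{z},
$$\tau_+|\Phi_\perp|+z|\Phi\cdot\vartheta|\lesssim\Nl[G].$$
The second estimate follows since $|\Phi-(\Phi\cdot\omega)\omega|\lesssim|\Phi_\perp|+\theta|\Phi\cdot\vartheta|$. For the first, write $|v|\partial_{v^i}=\widehat\Omega_{0i}-t\partial_i-x^i\partial_t$ and observe that $\vartheta^i(t\partial_i+x^i\partial_t)=S-u\underline L$.
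\end{proof}

\begin{Lem}\label{key}
For any field $F$,
\begin{equation}\label{Npt}
\Nl[\Lie_{Z^\gamma}F]\lesssim\En_{|\gamma|+2}[F](t)\,\big(\tau_+^{-1-\delta}+\theta^2\tau_-^{-1-\delta}+z\tau_+^{-2}\big).
\end{equation}
On $\D$, the last factor is $\lesssim w$. Moreover,
\begin{equation}\label{Nint}
\int_{\D\cap\{t\le T\}}\frac{\Nl[\Lie_{Z^\gamma}F]^2}w\,dv\,dx\,dt\lesssim(RP)^3\,\En_{|\gamma|}[F](T)^2 .
\end{equation}
\end{Lem}

\begin{proof}
Lemma \ref{charge} gives $\Nl[\Lie_{Z^\gamma}\Fb]\lesssim z\tau_+^{-2}$, which is $\lesssim\lambda_R\le w$ on $\D$. Together with \eqref{vol}, this proves both estimates for $\Fb$. We can therefore assume $Q=0$.

By Proposition \ref{decay} and \eqref{z}, $\Nl[\Lie_{Z^\gamma}F]$ is bounded by $\En_{|\gamma|+2}[F](t)$ times a constant multiple of
$$\tau_+^{-1-\delta}+\theta\tau_+^{-\frac12-\delta}\tau_-^{-\frac12}+\theta\tau_+^{-1}\tau_-^{-\delta}+\theta^2\tau_-^{-1-\delta}.$$
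Each of the two middle terms is at most the geometric mean of the outer ones, whence \eqref{Npt}.

On $\D$ we have $w\gtrsim\tau_+^{-2s}$ and $w\ge\theta^2\tau_-^{-2s}$. We use the first bound for $\alpha$, $\rho$, $\sigma$ and the second for $\ab$. By \eqref{vol}, the integral in $v$ in \eqref{Nint} is then bounded by a multiple of
$$P^3\Big(R^2\tau_+^{2s}|\alpha|^2+\frac{R^4}{(R+t)^2}\big(\tau_+^{2s}(\rho^2+\sigma^2)+\tau_-^{2s}|\ab|^2\big)\Big)\mathbf 1_{\tau_-\lesssim R}.$$
We conclude by \eqref{flux} for the first term, and by integrating in $x$ and then in $t$ for the second.
\end{proof}

\section{Energy bounds for the particle density}\label{sec5}

For $g$ supported in $\D_{R,P}$, define
\begin{multline*}
\E_{N,n}[g](T):=R^aP^{\frac32}\sum_{|\beta|\le N}\Big(\sup_{t\le T}\|\Zh^\beta g(t)\|_{L^2_{x,v}}+\|\sqrt w\,\Zh^\beta g\|_{L^2([0,T]\times\R^6)}\Big)\\
+R^{a+\frac32}P^3\sum_{|\beta|\le n}\|\Zh^\beta g\|_{L^\infty([0,T]\times\R^6)}.
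\end{multline*}
For $T=0$, this denotes the corresponding norm of the traces at $t=0$.

\begin{Pro}\label{vlasov}
Let $g$ and $h$ be supported in $\D_{R,P}$, with $P\gtrsim c$, and suppose $T_Fg=H(\omega,\nabla_vh)$. If $g(0)=0$, then
\begin{equation}\label{low}
R^aP^{\frac32}\|g(T)\|_{L^2_{x,v}}\lesssim\En_0[H](T)\,\E_{1,1}[h](T).
\end{equation}
For any $g(0)$, if $\En_N[F](T)\le\Lambda$, then
\begin{equation}\label{high}
\E_{N,n}[g](T)\lesssim\E_{N,n}[g](0)+\En_N[H](T)\,\E_{N+1,n+1}[h](T).
\end{equation}
The constants depend on $\Lambda$, $c$ and $C_0$, but not on $R$, $P$ or $T$.
\end{Pro}

\begin{proof}
The function $q=\int_0^t\lambda_R+2\int_{-\infty}^u\langle y\rangle^{-1-\delta}dy$ satisfies $0\le q\lesssim1$ and $T_Fq=w$. Suppose that a vector valued function $\mathbf g$, supported in $\D$, satisfies $|T_F\mathbf g|\le C_1w|\mathbf g|+\Theta$. Then
$$T_F\big(e^{-(2C_1+2)q}|\mathbf g|^2\big)+we^{-(2C_1+2)q}|\mathbf g|^2\le\Theta^2/w .$$
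Since $T_F$ is divergence free, we obtain
\begin{equation}\label{ghost}
\sup_{t\le T}\|\mathbf g(t)\|_{L^2}^2+\int_0^T\!\!\iint w|\mathbf g|^2\lesssim\|\mathbf g(0)\|_{L^2}^2+\int_0^T\!\!\iint\frac{\Theta^2}w .
\end{equation}
Estimate \eqref{low} follows from \eqref{ghost}, Lemma \ref{force} and \eqref{Nint}.

Let $\mathbf g_m=(\Zh^\beta g)_{|\beta|\le m}$, define $\mathbf h_m$ similarly, and put $\mathcal H=\En_N[H](T)$. As $n\le N-2$ and $|v|\gtrsim c$ on $\D$, Lemmas \ref{com}, \ref{force} and \eqref{Npt} give
$$|T_F\mathbf g_n|\lesssim w\big(|\mathbf g_n|+\mathcal H|\mathbf h_{n+1}|\big).$$
We follow a characteristic backward until it reaches $t=0$ or leaves the support of $\mathbf g_n$. The integral of $w$ along it is bounded, so that Gr\"onwall's inequality yields
\begin{equation}\label{sup}
\|\mathbf g_n\|_{L^\infty}\lesssim\|\mathbf g_n(0)\|_{L^\infty}+\mathcal H\|\mathbf h_{n+1}\|_{L^\infty}.
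\end{equation}
At order $N$, the terms of Lemma \ref{com} with $|\gamma|\le N-2$ are estimated in the same way. In the remaining ones we have $|\kappa|\le1$. Thus
$$|T_F\mathbf g_N|\lesssim w|\mathbf g_N|+\mathcal Hw|\mathbf h_{N+1}|+\mathbf 1_\D\sum_{|\gamma|\le N}\Big(\Nl[\Lie_{Z^\gamma}F]\,\|\mathbf g_2\|_{L^\infty}+\Nl[\Lie_{Z^\gamma}H]\,\|\mathbf h_2\|_{L^\infty}\Big).$$
By \eqref{ghost} and \eqref{Nint}, the $L^2$ norms of $\mathbf g_N$ occurring in $\E_{N,n}[g](T)$ are bounded by a multiple of
$$\|\mathbf g_N(0)\|_{L^2}+\mathcal H\|\sqrt w\,\mathbf h_{N+1}\|_{L^2}+(RP)^{\frac32}\big(\|\mathbf g_2\|_{L^\infty}+\mathcal H\|\mathbf h_2\|_{L^\infty}\big).$$
Since $n\ge2$, \eqref{sup} concludes the proof of \eqref{high}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

Constants may now depend on $(f^*,F^*)$ and $c$. Let $\Lambda=\En_{N+1}[F^*](\infty)+1$, and let $C_0$ and $\eta\le1$ be given by Lemma \ref{char}. We write
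$$M_\iota=[f^0_\iota]_{N,n},\qquad M^*_\iota=[f^*_\iota(0)]_{N+1,n+1},\qquad\epsilon_\iota=[f^0_\iota-f^*_\iota(0)]_{N,n}.$$
These three families are summable, and they vanish unless $P\gtrsim c$.

\subsection{The iteration scheme}

Let $F$ be a field with $\En_N[F-F^*](\infty)\le\eta$. We transport $f^0_\iota$ along the characteristics of $F$ and call the result $f_\iota[F]$. Similarly, $f^*_\iota$ denotes the transport of $f^*_\iota(0)$ by $F^*$. By Lemma \ref{char}, both functions are globally defined, vanish for $|v|<c/2$ and are supported in $\D_{R,P}$. The current $\sum_\iota e_kJ(f_\iota[F])$ is conserved. We let $\Psi(F)$ be the solution of \eqref{M} with this current and with data $F^0$.

The norms $\En_N$ and $\E_{N,n}$ involve time derivatives, even at $t=0$. To control them, we introduce, for $0\le m\le N$,
$$I_m(F):=|Q|+\sum_{i\le m}\ \sum_{i+|\gamma|\le N}\big\|\jx^{s+i+|\gamma|}\partial_t^i\partial_x^\gamma(F-Q\Fb)(0)\big\|_{L^2}.$$
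The following lemma is proved in Appendix \ref{appB}.

\begin{Lem}\label{init}
We have $\E_{N+1,n+1}[f^*_\iota](0)\lesssim M^*_\iota$. If $I_N(F-F^*)\le1$, then
\begin{gather*}
\E_{N,n}[f_\iota[F]](0)\lesssim M_\iota,\qquad\E_{N,n}[f_\iota[F]-f^*_\iota](0)\lesssim\epsilon_\iota+M^*_\iota I_N(F-F^*),\\
I_0(\Psi(F)-F^*)\le\epsilon,\qquad I_m(\Psi(F)-F^*)\lesssim\epsilon+I_{m-1}(F-F^*)\quad(1\le m\le N).
\end{gather*}
\end{Lem}

Assume $I_N(F-F^*)\le1$. Estimate \eqref{high} with $H=0$, applied at the orders $(N+1,n+1)$ and $(N,n)$, gives
\begin{equation}\label{fbound}
\E_{N+1,n+1}[f^*_\iota](\infty)\lesssim M^*_\iota,\qquad\E_{N,n}[f_\iota[F]](\infty)\lesssim M_\iota .
\end{equation}
The difference $g_\iota=f_\iota[F]-f^*_\iota$ solves $T_Fg_\iota=-e_k(F-F^*)(\omega,\nabla_vf^*_\iota)$. Hence \eqref{high} also gives
$$\E_{N,n}[g_\iota](t)\lesssim\epsilon_\iota+M^*_\iota\big(I_N(F-F^*)+\En_N[F-F^*](t)\big).$$
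The field $\Psi(F)-F^*-(Q-Q^*)\Fb$ has current $\sum_\iota e_kJ(g_\iota)-(Q-Q^*)\Jb$. We commute it up to $N$ times and apply Proposition \ref{maxen}, recalling that $a\ge1+s$. The Cauchy-Schwarz inequality in $\iota$ then leads to
\begin{equation}\label{loop}
\En_N[\Psi(F)-F^*](T)^2\lesssim\epsilon^2+I_N(F-F^*)^2+\int_0^T\lambda^*(t)\,\En_N[F-F^*](t)^2dt,
\end{equation}
where $\lambda^*:=\sum_\iota M^*_\iota\lambda_R$ belongs to $L^1(\R_+)$.

Set $F_{(0)}=F^*$ and $F_{(l+1)}=\Psi(F_{(l)})$. By Lemma \ref{init}, we can choose successively constants $c_0,\dots,c_N$ such that the bounds $I_m(F-F^*)\le c_m\epsilon$, $0\le m\le N$, are preserved by $\Psi$ for small $\epsilon$. By \eqref{loop}, there is then $C_2$ such that the bound
$$\En_N[F-F^*](T)^2\le C_2\epsilon^2\exp\Big(C_2\int_0^T\lambda^*\Big)\qquad\text{for all }T\ge0$$
is preserved as well. If $\epsilon_0$ is small, these bounds imply $I_N(F-F^*)\le1$ and $\En_N[F-F^*](\infty)\le\eta$. All the iterates are therefore well defined, and $\En_N[F_{(l)}-F^*](\infty)\lesssim\epsilon$.

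\subsection{Convergence and uniqueness}

Let $F$ be an iterate, and let $F'$ be any field such that the $f_\iota[F']$ are supported in the regions $\D_{R,P}$. The function $g=f_\iota[F']-f_\iota[F]$ vanishes initially and solves $T_{F'}g=e_k(F-F')(\omega,\nabla_vf_\iota[F])$. By \eqref{low} and \eqref{fbound},
$$R^aP^{\frac32}\|g(t)\|_{L^2}\lesssim M_\iota\,\En_0[F-F'](t).$$
Proposition \ref{maxen} then gives
\begin{equation}\label{contr}
\En_0[\Psi(F)-\Psi(F')](T)^2\lesssim\int_0^T\lambda(t)\,\En_0[F-F'](t)^2dt,\qquad\lambda:=\sum_\iota M_\iota\lambda_R\in L^1(\R_+).
\end{equation}
Consequently $\En_0[F_{(l+1)}-F_{(l)}](\infty)^2\lesssim C^l/l!$, and the sequence converges in this norm to a field $F$. By weak lower semicontinuity, $\En_N[F-F^*](\infty)\lesssim\epsilon$. Taking $F'$ equal to this limit in the two estimates above, we see that $f_\iota[F_{(l)}]\to f_\iota:=f_\iota[F]$ and that $\Psi(F)=F$. The bounds \eqref{fbound} pass to the limit.

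Summing the $f_\iota$ over $(R,P)$, we obtain a solution $(f,F)$ of \eqref{V}-\eqref{M}. It is of class $C^1$ since $n\ge2$ and $N\ge4$, and $f$ vanishes for $|v|<c/2$.

Let $(f',F')$ be another solution in the uniqueness class, and fix $T<\infty$. By Lemma \ref{char}, its pieces stay in the regions $\D_{R,P}$ on $[0,T]$, for a larger $C_0$. Thus \eqref{contr} holds with $\Psi(F)=F$ and $\Psi(F')=F'$. Gr\"onwall's inequality gives $F'=F$, and then $f'=f$.

\subsection{Asymptotic behavior}

The pointwise estimates on the field follow from Proposition \ref{decay}. By \eqref{fbound} and \eqref{vol},
$$\big\|z^{a-\frac32}\Zh^\beta f_\iota(t)\big\|_{L^1}\lesssim M_\iota\quad(|\beta|\le N),\qquad\int z^{a-\frac12}|\Zh^\beta f_\iota|\,dv\lesssim M_\iota\tau_+^{-2}\quad(|\beta|\le n),$$
and it remains to sum over $\iota$.

The function $h_\iota(t,x,v)=f_\iota(t,x+t\omega,v)$ is supported in $\{\jx\lesssim R,\ |v|\sim P\}$. On $\D$ we have $w\lesssim\lambda_R+R^2(R+t)^{-2}$. Lemmas \ref{force} and \ref{key} therefore show that $\|\partial_th_\iota\|_{L^\infty}$ is integrable in time, so that $h_\iota(t)$ converges in $L^1\cap L^\infty$. As $\|h_\iota(t)\|_{L^1\cap L^\infty}\lesssim M_\iota$, the sum over $(R,P)$ converges as well.

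Finally, the Maxwell equations in the null frame (see \cite{CK} or \cite[Appendix D]{B}) give
$$|\nabla_L(r\ab)|\lesssim r\big(|\slashed\nabla\rho|+|\slashed\nabla\sigma|+|j_\perp|\big).$$
Here $|j_\perp|\lesssim\tau_+^{-1}\sum_k\int z|f_k|dv\lesssim\tau_+^{-3}$. By Lemmas \ref{der}, \ref{charge} and Proposition \ref{decay}, the right-hand side is $O(\tau_+^{-1-s})$, which is integrable along outgoing rays. This ends the proof of Theorem \ref{main}.

\section{Weak solutions for arbitrary data}\label{sec7}

We prove Theorem \ref{weak}, so that $s=1$ in this section. The approximation scheme and the compactness argument follow \cite{DL,R2}. The additional point is that the conformal identity \eqref{id} survives the approximation.

\subsection{The regularized system}

Let $0<\nu\le\frac12$, and let $\zeta\ge0$ be a radial mollifier in $x$ at scale $\nu$, supported in $\{|x|\le\nu\}$. Let $p(v)$ be a smooth radial convex function equal to $|v|$ for $|v|\ge\nu$, and put $\hat v=\nabla p$. Then $|v|\le p\le|v|+\nu$ and $|\hat v|\le1$.

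We let $F^\nu$ solve \eqref{M} with data $\zeta*F^0$ and current $\zeta*J^\nu$, where $J^\nu=\sum_ke_k\int(1,\hat v)f^\nu_k\,dv$. We let $f^\nu_k$ be the transport of $f^0_k$ by the measure preserving flow
$$\dot X=\hat v,\qquad\dot V=e_k(E'+\hat v\times B'),\qquad(E',B')=\zeta*F^\nu .$$
This system has a global solution by Picard iteration for $F^\nu$ in $C([0,T];L^2)$. Indeed, $\|\zeta*J^\nu\|_{L^2}\le C_\nu\sum_k\|f^0_k\|_{L^1}$, and the flow depends on $F^\nu$ in a Lipschitz way.

The energy $\frac12\|F^\nu\|_{L^2}^2+\sum_k\iint pf^\nu_k$ is conserved. By the usual interpolation with the bound on $\|f^\nu_k\|_{L^\infty}$, it follows that $J^\nu$ is bounded in $L^{4/3}_x$, uniformly in $t$ and $\nu$.

\subsection{The conformal energy}

We now have $A_+=2(1+t^2+r^2)$ and $A_-\vartheta=4tx$. The weight $W=A_+p-4t\,x\cdot v$ satisfies $W\ge2|v|z^2$ and, along the flow,
$$\dot W=4t(p-\hat v\cdot v)+4x\cdot(p\hat v-v)-e_k\So\big(\zeta*F^\nu,(1,\hat v)\big).$$
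The first two terms are $O(\nu\tau_+)$. Let $G=F^\nu-Q\Fb$, and let $\mathcal H(t)$ be the sum of $\sum_k\iint Wf^\nu_k$ and of the integral of the density in \eqref{id} for $G$. Then $\mathcal H(0)\lesssim1$ and
$$\dot{\mathcal H}=\int\big(\So(G,\zeta*J^\nu)-\So(\zeta*G,J^\nu)\big)dx-Q\int\So(G,\Jb)\,dx-Q\int\So(\zeta*\Fb,J^\nu)\,dx+O(\nu(1+t)).$$

The coefficients of $\So$ are polynomials of degree at most $2$ in $(t,x)$. Since $\tau_+\lesssim(1+t)\tau_-$, Young's inequality bounds the first integral by
$$C\nu\|\tau_+G\|_{L^2}\big\|\zeta*|J^\nu|\big\|_{L^2}\lesssim\nu^{\frac14}(1+t)\sqrt{\mathcal H}.$$
By \eqref{source}, $|\So(G,\Jb)|\lesssim|\rho|\,r^{-2}\mathbf 1_{-2\le u\le-1}$. The second integral is thus $O((1+t)^{-2}\sqrt{\mathcal H})$.

The field $\zeta*\Fb$ is radial and purely electric. It is supported in $\{u\le0\}$ and is $O(\tau_+^{-2})$. Along a trajectory issued from $(x,v)$, we have $\dot u=1-\hat v\cdot\vartheta\ge0$, and \eqref{source} gives
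$$\big|\So\big(\zeta*\Fb,(1,\hat v)\big)\big|\lesssim\big(\dot u+\tau_-^2\tau_+^{-2}\big)\mathbf 1_{u\le0}.$$
As $u\ge-|x|$ and $\tau_+\gtrsim\jx+t$, the time integral of this quantity is $O(\jx)$. The third term therefore contributes $O(\sum_k\|\jx f^0_k\|_{L^1})$ in total.

We conclude that there is a constant $C$, independent of $T$, such that $\mathcal H\le C$ on $[0,T]$ as soon as $\nu$ is small enough in terms of $T$.

\subsection{Passage to the limit}

Along a subsequence, $f^\nu\rightharpoonup f$ weakly-$*$ in $L^\infty$, while $F^\nu$ and $\zeta*F^\nu$ have the same weak-$*$ limit $F$ in $L^\infty_tL^2_x$. The energy bound controls large velocities, so that the currents converge.

For the force term we use the averaging lemma of \cite{DL}, in the following form. Let $\psi\in C^\infty_c(\R^3\setminus\{0\})$. If $(\partial_t+\omega\cdot\nabla_x)g=g_0+\nabla_v\cdot g_1$, with $g,g_0,g_1\in L^2(\R^7)$, then the $H^{1/4}_{t,x}$ norm of $\int g\psi\,dv$ is controlled by the $L^2$ norms of $g,g_0,g_1$. Its proof only requires
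$$|\{v\in\operatorname{supp}\psi:|\tau+\omega\cdot\xi|\le\ell\}|\lesssim\frac{\ell}{|\tau|+|\xi|}.$$
This holds here, because the uniform measure on $\mathbb S^2$ projects onto a uniform measure on $[-1,1]$.

We have $\hat v=\omega$ for $|v|\ge\nu$. After localization, the averages $\int f^\nu_k\psi\,dv$ therefore converge strongly in $L^2_{\mathrm{loc}}$. Since $f^\nu$ is uniformly bounded, the region $|v|\le\ell$ contributes $O(\ell^3)$ to any velocity average. Strong convergence thus holds for $\int f_k^\nu\psi\,dv$ and $\int f^\nu_k\psi\hat v\,dv$ for all $\psi\in C_c^\infty(\R^3)$. We can then pass to the limit in the weak formulation. The first two bounds of Theorem \ref{weak} follow by lower semicontinuity.

For the last one, \eqref{z} gives $|\{v:|v|z^2\le\ell\}|=\frac{\ell^3}3\int_{\mathbb S^2}z^{-6}d\omega\lesssim\ell^3\tau_+^{-2}\tau_-^{-4}$. Hence, for every $\ell>0$,
$$\int f_k\,dv\lesssim\ell^3\tau_+^{-2}\tau_-^{-4}+\ell^{-1}\int|v|z^2f_k\,dv .$$
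Optimizing in $\ell$ yields $\tau_+^{1/2}\tau_-\int f_k\,dv\lesssim\big(\int|v|z^2f_k\,dv\big)^{3/4}$, which concludes the proof.

\appendix

\section{The characteristics and the small velocities}\label{appA}

\begin{proof}[Proof of Lemma \ref{char}]
Lemmas \ref{charge}, \ref{force} and Proposition \ref{decay} give $|\dot V|\lesssim\Lambda(\tau_+^{-3/2}+\theta\tau_+^{-1}\tau_-^{-1-\delta})$. By \eqref{curve} and the Cauchy-Schwarz inequality,
\begin{equation}\label{dV}
|V(t_2)-V(t_1)|\lesssim\Lambda(1+t_1)^{-\frac12}\qquad(t_1\le t_2),
\end{equation}
as long as the characteristic exists. If $|V|\ge c/2$ and $|V(0)|\sim P$, this implies $|V|\sim P$. Next, $\tau_+\sim R+t$ by \eqref{curve}. Finally, the derivative of $X-t\omega$ is $-te_k|V|^{-1}(\Phi-(\Phi\cdot\omega)\omega)$. Lemma \ref{force} and \eqref{Npt} thus give
$$|\dot z|\lesssim\Lambda c^{-1}\big(\tau_+^{-1-\delta}+\theta^2\tau_-^{-1-\delta}+z\tau_+^{-2}\big).$$
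By \eqref{curve} and Gr\"onwall's inequality, $z\lesssim R$. This proves the first statement.

For the second, use \eqref{dV} to choose $T_0=T_0(\Lambda,c)$ such that $V$ varies by at most $c/4$ after time $T_0$. By Proposition \ref{decay} and Lemma \ref{charge}, we have $|F|+|\nabla_xF|\lesssim\Lambda$ and $|F-F'|\lesssim\eta$. The characteristic system of $F$ is then uniformly Lipschitz on $\{|v|\ge c/2\}$. For small $\eta$, the velocities of the two characteristics differ by at most $c/4$ on $[0,T_0]$, and the statement follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{null}]
Openness and the statement on compact sets follow from the second part of Lemma \ref{char}, with $F'=F$. By \eqref{dV}, a point lies outside the union if and only if $V(t)$ tends to $0$, in finite or in infinite time. We restrict ourselves to initial points with $|x|\le M$, and we let the constants depend on $M$. The flow preserves the Lebesgue measure wherever it is defined.

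Consider first the points with $|v|\ge m_0$ such that $V$ reaches $0$ before time $T$. For $m<m_0$, since $\dot V$ is bounded, their characteristics spend a time $\gtrsim m$ in the set $\{|x|\le M+T,\ |v|\le m\}$, which has volume $O(m^3)$. By Fubini's theorem, these points form a set of measure $O(m^2)$. We let $m\to0$.

Suppose now that $V(t)\to0$ as $t\to\infty$. As $u$ is non-decreasing and $u\ge-M$, we have $\tau_-(t')\gtrsim\tau_-(t)$ for $t'\ge t$. Moreover $\tau_-\lesssim1$ whenever the curve meets the support of $\Fb$. Hence
$$|\dot V|\lesssim\tau_+^{-\frac32-\delta}\tau_-^{-\frac12}+\theta\tau_+^{-1}\tau_-^{-1-\delta}.$$
Integrating from $t\ge1$ to $\infty$, and using $\dot u=\theta^2/2$ with the Cauchy-Schwarz inequality, we get $|V(t)|\lesssim t^{-1/2}\tau_-^{-1/2-\delta}$.

We also have $\int_0^{2T}\theta^2\tau_-^{-1}dt\lesssim\log T$ for $T\ge2$. For at least half of the times $t\in[T,2T]$, the characteristic therefore lies in
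$$\Big\{-M\le u\le t,\quad\theta^2\lesssim\frac{\tau_-\log T}T,\quad|v|\lesssim T^{-\frac12}\tau_-^{-\frac12-\delta}\Big\}.$$
The volume of this set is bounded by a multiple of
$$\int_{-M}^{2T}T^2\cdot\frac{\tau_-\log T}T\cdot T^{-\frac32}\tau_-^{-\frac32-3\delta}\,du=\frac{\log T}{\sqrt T}\int_{-M}^{2T}\tau_-^{-\frac12-3\delta}du,$$
which tends to $0$ as $T\to\infty$. Fubini's theorem concludes the proof.
\end{proof}

\section{Bounding the initial norms}\label{appB}

\begin{proof}[Proof of Lemma \ref{init}]
We work at $t=0$ and we add $R\partial_t$ to the derivatives $D$. Let $[g]^{(m)}$ be the norm \eqref{norm} in which at most $m$ time derivatives are allowed. Then $\E_{N,n}[g](0)\lesssim[g]^{(N)}$. Write $f_\iota=f_\iota[F]$. The Vlasov equation reads
$$R\partial_tf_\iota=-\omega\cdot R\nabla_xf_\iota-e_kP^{-1}(RF)(\omega,P\nabla_vf_\iota),\qquad P^{-1}\lesssim1 .$$
Let $D^\gamma$ contain at most $m-1$ time derivatives. On $\{\jx\sim R\}$, the definition of $I_{m-1}$ and the Sobolev embedding give
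$$\|RD^\gamma F\|_{L^\infty_x}\lesssim I_{m-1}(F)\quad(|\gamma|\le N-2),\qquad\|RD^\gamma F\|_{L^2_x}\lesssim R^{\frac32}I_{m-1}(F)\quad(|\gamma|\le N).$$
Differentiate the equation at most $N-1$ times. If at most $N-2$ derivatives fall on $F$, we estimate $F$ in $L^\infty$. This is always the case for the $L^\infty$ part of the norm. Otherwise $f_\iota$ carries a single derivative, and we estimate it in $L^\infty$ and $F$ in $L^2$. We obtain
$$[f_\iota]^{(m)}\lesssim(1+I_{m-1}(F))\,[f_\iota]^{(m-1)} .$$
By Lemma \ref{der}, $I_N(F^*)\lesssim\En_{N+1}[F^*](\infty)$. Hence $I_N(F)\lesssim1$ and $[f_\iota]^{(N)}\lesssim M_\iota$. The same argument applies to $f^*_\iota$ with one more derivative, the $L^\infty$ bounds on $F^*$ being given by Proposition \ref{decay}.

Applied to the equation satisfied by $g_\iota=f_\iota-f^*_\iota$, it gives $[g_\iota]^{(m)}\lesssim[g_\iota]^{(m-1)}+M^*_\iota I_{m-1}(F-F^*)$. Therefore
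$$[g_\iota]^{(m)}\lesssim\epsilon_\iota+M^*_\iota I_{m-1}(F-F^*)\qquad(1\le m\le N).$$
The bound on $I_0(\Psi(F)-F^*)$ holds by the definition of $\epsilon$. Finally, $\Jb(0)$ and its derivatives have compact support, and
$$\|\jx^{1+s}D^\gamma J(g_\iota)\|_{L^2_x}\lesssim R^{1+s}P^{\frac32}\|D^\gamma g_\iota\|_{L^2_{x,v}}$$
for derivatives in $(t,x)$. The evolution equations in \eqref{M} thus imply
$$I_m(\Psi(F)-F^*)\lesssim I_{m-1}(\Psi(F)-F^*)+\sum_\iota[g_\iota]^{(m-1)},$$
and the last estimate follows by induction on $m$.
\end{proof}

\section{The pure charge part}\label{appC}

\begin{proof}[Proof of Lemma \ref{charge}]
In the strip $\{-2\le u\le-1\}$, use the coordinates $(u,y,\vartheta)$ with $y=1/r$. The vector fields $Z$ are smooth in these coordinates up to $y=0$, and $Zy/y$ is smooth. This is clear for the translations, the rotations and $S$. For the boosts,
$$\Omega_{0i}u=-u\vartheta^i,\qquad\Omega_{0i}y=-y(1+uy)\vartheta^i,\qquad\Omega_{0i}\vartheta^j=(1+uy)(\delta_{ij}-\vartheta^i\vartheta^j).$$
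Thus $\psi=Z^\kappa(\chi(-u))$ is a smooth function of $(u,y,\vartheta)$. In particular, $L\psi=O(r^{-2})$, $\slashed\nabla\psi=O(r^{-1})$ and $|\psi|+|\underline L\psi|=O(1)$. As a $1$-form, $\Jb=(4\pi r^2)^{-1}d(\chi(-u))$. Its Lie derivatives are therefore sums of terms $O(r^{-2})\,d\psi$, which gives the estimates on the current.

Next, $\Fb=\phi\,dt\wedge dq$, with $q=r^2-t^2$ and $\phi=\chi(-u)/(8\pi r^3)$. We have $|Z^\kappa\phi|\lesssim\tau_+^{-3}$. Each $Z$ maps affine functions to affine functions, and it maps $q$ to a multiple of $q$ or to an affine function. Hence $\Lie_{Z^\gamma}\Fb$ is a sum of terms $Z^\kappa\phi\,d\ell\wedge dq$ and $Z^\kappa\phi\,d\ell\wedge d\ell'$, with $\ell$ and $\ell'$ affine. It remains to note that $dq(L)=-2u$, that $dq(\underline L)=-2\ub$ and that $dq$ vanishes on the spheres.
\end{proof}

\end{document}
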